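\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\tbm}{\tau^{\mathrm{BM}}}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\tod}{\overset{\mathrm{d}}{\longrightarrow}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}

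\title{A short proof of the lifetime limit theorems\\ for energy-constrained random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walker on an interval of length $N$ spends one unit of energy per interior step and is refuelled to capacity $M$ at the endpoints. Wade and Grinfeld found the limit law of its lifetime in each of the regimes $M \ll N^2$, $M \gg N^2$, and $M \sim \rho N^2$. We give a short, self-contained proof of all three theorems, based on a renewal identity and one lemma on the tail of the exit time. The first regime becomes the case $\rho=0$ of the third, and the second needs no moments beyond the first. We also obtain the asymptotics of the mean lifetime when $M \gg N^2$.
\end{abstract}

\section{Introduction}

Random walks are standard models for the movement of animals~\cite{codling}. If an animal can go only so long without food or water, then its survival depends on how its path meets those resources. In the starving random walk of~\cite{br}, food is spread through the habitat and is depleted as the animal eats. In the model of Wade and Grinfeld~\cite{wg}, the supply is unlimited but lies on the boundary. They proved that the lifetime of a walker on an interval has three limiting behaviours, according to how its energy capacity compares with the time needed to cross the interval.

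The lifetime is essentially a sum of independent excursion lengths, stopped at the first one to exceed a threshold. For a fixed excursion law, such sums have been studied as running times of jobs that restart after failure~\cite{aflrs} and of anticipated rejection algorithms~\cite{bs}. In particular, Bacher and Sportiello~\cite{bs} showed that power-law tails lead either to an exponential limit or to a Darling--Mandelbrot law~\cite{darling,lew}. In~\cite{wg} the excursion law changes with the threshold, and much of the work goes into estimating it separately in each regime. Randles and Wade~\cite{rw} recently proved analogous theorems for reflected Brownian motion, following a similar regime-by-regime plan.

The purpose of this paper is to prove the three theorems of~\cite{wg} more simply, with all the initial conditions and convergence of means stated there. Section~\ref{sec:results} gives the statements, and Section~\ref{sec:ideas} explains what is taken from earlier work and where the savings are made.

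\section{Model and main results}
\label{sec:results}

\subsection{Energy-constrained random walk}

Let $N \in \{2,3,\ldots\} \cup \{\infty\}$ and $M \in \{1,2,\ldots\}$. The walker lives on the integers of $[0,N]$. The boundary is $\{0,N\}$, or $\{0\}$ if $N=\infty$, and all other sites are interior. The walker starts at a site $x$ with energy $y \in \{0,\ldots,M\}$, and moves as follows.
\begin{itemize}
\item From an interior site, with positive energy, it steps to a uniformly chosen neighbour and loses one unit of energy.
\item From a boundary site, it steps to the adjacent interior site and its energy becomes~$M$.
\end{itemize}
Its \emph{lifetime} $\lambda$ is the first time at which it is at an interior site with no energy. Throughout, $N$, $x$, and $y$ depend on $M$, and limits are as $M \to \infty$ unless stated otherwise.

\subsection{The meagre-capacity limit}

Put $\cI(t) := t \int_0^1 v^{-1/2} \re^{tv} \ud v$ and $t_0 := \inf\{t \in \R : \re^t \leq \cI(t)\}$. The Darling--Mandelbrot law $\mathrm{DM}(1/2)$ has moment generating function $1/(\re^t - \cI(t))$, $t<t_0$. Let $\bPhi$ be the standard normal tail function, and let $\tbm$ be the hitting time of $1$ by standard Brownian motion, so that $\Pr(\tbm \leq t) = 2\bPhi(t^{-1/2})$. Define $g(\infty,u) := u$ and, for $0 \leq a<\infty$,
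\[
g(a,u) := u + (4-2u-2a)\,\bPhi\bigl(\sqrt{a/u}\bigr) + \sqrt{2au/\pi}\; \re^{-a/(2u)} .
\]

\begin{theorem}[{\cite[Theorem 2.3]{wg}}]
\label{thm:meagre}
Suppose that
\begin{equation}
\label{eq:meagre}
\frac{M}{N^2} \to 0, \qquad \frac{\min(x,N-x)^2}{M} \to a \in [0,\infty], \qquad \frac{y}{M} \to u \in (0,1],
\end{equation}
where $N=\infty$ is allowed. Then, with $\xi \sim \mathrm{DM}(1/2)$ independent of $\tbm$,
\[
\frac{\lambda}{M} \tod \min(u, a\tbm) + (1+\xi)\1{a\tbm < u}, \quad \text{and} \quad \frac{\Exp \lambda}{M} \to g(a,u).
\]
The two limits are $1+\xi$ and $2$ if $a=0$, and are both $u$ if $a=\infty$.
\end{theorem}

\subsection{The confined-space limit}

Let $\cE$ be an exponential random variable with mean $1$.

\begin{theorem}[{cf.~\cite[Theorem 2.5]{wg}}]
\label{thm:confined}
Suppose that $N$ is finite, $N \to \infty$, $M/N^2 \to \infty$, and $y/N^2 \to \infty$. Then, for any choice of $x$,
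\[
\frac{4\lambda}{N^2} \cos^M(\pi/N) \tod \cE, \quad \text{and} \quad \Exp\lambda \sim \frac{N^2}{4\cos^M(\pi/N)} .
\]
\end{theorem}

\begin{remark}
This is slightly more than is proved in~\cite{wg}, where the initial energy must satisfy the stronger condition $\liminf y/M>0$ and only convergence in distribution is asserted.
\end{remark}

\subsection{The critical case}

For $w, \rho>0$ and $s \in \R$, define
\[
H(w) := \sum_{k \geq 1,\ k \text{ odd}} \re^{-\pi^2 k^2 w/2}, \qquad
G(\rho,s) := s \int_0^1 \re^{sv} \Bigl( \frac{H(\rho v)}{H(\rho)} - 1 \Bigr) \ud v ,
\]
\[
s_\rho := \sup\{s>0 : G(\rho,s)<1\}, \qquad \mu(\rho) := \frac{1}{\rho H(\rho)} \int_0^\rho H(w) \ud w - 1 .
\]

\begin{theorem}[{\cite[Theorem 2.7]{wg}}]
\label{thm:critical}
Suppose that $M/N^2 \to \rho \in (0,\infty)$ and $(x,y) = (1,M)$. Then
\[
\frac{\lambda}{M} \tod 1+\xi_\rho, \quad \text{and} \quad \frac{\Exp\lambda}{M} \to 1+\mu(\rho),
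\]
where $\Exp\, \re^{s\xi_\rho} = 1/(1-G(\rho,s))$ for $s<s_\rho$, and $\Exp \xi_\rho = \mu(\rho)$. Moreover, $\mu(\rho) \to 1$ as $\rho \downarrow 0$, and $\mu(\rho) \sim \re^{\pi^2\rho/2}/(4\rho)$ as $\rho \to \infty$.
\end{theorem}

\subsection{Organization and ideas behind the proofs}
\label{sec:ideas}

Section~\ref{sec:walk} contains the random walk estimates, and Section~\ref{sec:proofs} deduces the theorems.

The decomposition into excursions and the geometric series for the generating function are standard, and are used in~\cite{bs,wg}. Integrating that function by parts, as in~\cite{wg}, and applying dominated convergence, as in~\cite{bs,rw}, are also known steps. The eigenfunction expansion of the exit time is classical~\cite[\S XIV.5]{feller} and underlies the long-time estimates of~\cite{wg}. We rederive these ingredients and add two observations.

First, the tail of the exit time at time $n$ equals a theta function up to an error $O(1/n)$, \emph{uniformly in $N$ and $n$}. (Uniform theta approximations of a similar kind occur in the divisibility theory of Bernoulli sums~\cite[\S 3]{weber}.) This replaces the one-sided approximation, the truncated spectral sums, and the separate treatment of short excursions in~\cite{wg}. The meagre-capacity and critical limits then have a single proof.

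Second, when $M \gg N^2$ every completed excursion is negligible on the scale of the lifetime, so the exponential limit can be read directly from the same generating function. A similar use of the threshold, for a fixed excursion law, appears in~\cite[\S 4]{aflrs}. This removes the variance formula, the conditional moment estimates, and the separate limit theorem for geometric sums that are used in~\cite{wg}.

\section{Excursions of simple random walk}
\label{sec:walk}

\subsection{Notation and preliminaries}

In this section $3 \leq N<\infty$. Under $\bP_x$, let $(S_n)$ be simple symmetric random walk on $\Z$ started at $x$. Put
\[
\tau := \min\{n \geq 0 : S_n \in \{0,N\}\}, \qquad p(n) := \bP_1(\tau>n), \qquad c := \cos(\pi/N).
\]
We use the gambler's ruin formula~\cite[\S XIV.3]{feller},
\begin{equation}
\label{eq:mean}
\bE_x \tau = x(N-x) \leq N^2/4, \quad \text{for } 0 \leq x \leq N,
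\end{equation}
and the inequalities
\begin{equation}
\label{eq:cos}
1-\frac{\theta^2}{2} \leq \cos\theta \leq \re^{-\theta^2/2} \leq 1 - \frac{\theta^2}{2} + \frac{\theta^4}{8}, \quad \text{for } 0 \leq \theta \leq \frac{\pi}{2},
\end{equation}
of which the middle one comes from integrating $\tan\theta \geq \theta$.

Set $h(w) := \sqrt{w}\, H(w)$ for $w>0$. Then $2h(w)$ is the midpoint Riemann sum, with mesh $2\sqrt{w}$, for the integral $\int_0^\infty \re^{-\pi^2 t^2/2} \ud t = (2\pi)^{-1/2}$, whose integrand is decreasing. Hence, with $h(0) := (8\pi)^{-1/2}$, the function $h$ is positive and continuous on $[0,\infty)$.

\subsection{Exit from a site next to the boundary}

\begin{lemma}
\label{lem:tail}
For all $N \geq 3$, with absolute implied constants,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sqrt{n}\, p(n) = 4 h(n/N^2) + O(n^{-1/2})$, for $n \geq 1$;
\item $p(n) = (4/N)\, c^n \bigl[ 1 + O(c^{2n} + 1/N) \bigr]$, for $n \geq N^2$.
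\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta_k := \pi k/N$. For $1 \leq k<N$, the function $f_k(j) := \sin(j\theta_k)$ vanishes at $0$ and $N$ and satisfies $f_k(j-1)+f_k(j+1) = 2 f_k(j) \cos\theta_k$. Hence
\[
\bE_1[f_k(S_n);\, \tau>n] = \sin\theta_k \cos^n\theta_k .
\]
These functions form an orthogonal basis on $\{1,\ldots,N-1\}$, each with squared norm $N/2$. The sum $\sum_{j=1}^{N-1} f_k(j)$ is $\cot(\theta_k/2)$ for odd $k$ and $0$ for even $k$. Expanding the constant function $1$ in this basis, and using $\cot(\theta/2)\sin\theta = 1+\cos\theta$, we get
\[
p(n) = \frac{2}{N} \sum_{k<N,\ k \text{ odd}} (1+\cos\theta_k) \cos^n\theta_k .
\]
Replace each summand by $2\cos^n\theta_k$ if $k<N/2$, and by $0$ otherwise. In either case the error has modulus $(1-t)t^n$, where $t = |\cos\theta_k| \leq c$. There are at most $N/2$ summands, so
\begin{equation}
\label{eq:key}
p(n) = \frac{4}{N} \sum_{k<N/2,\ k \text{ odd}} \cos^n\theta_k + R, \quad \text{where } |R| \leq \max_{0 \leq t \leq c} (1-t)t^n .
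\end{equation}
Note that $(1-t)t^n$ increases up to $t = n/(n+1)$, where it attains its maximum on $[0,1]$, and that this maximum is less than $1/n$.

(i) For $0 \leq \theta \leq \pi/2$, the mean value theorem and~\eqref{eq:cos} give
\[
0 \leq \re^{-n\theta^2/2} - \cos^n\theta \leq \frac{n\theta^4}{8}\, \re^{-(n-1)\theta^2/2} \leq \frac{1}{n} (n\theta^2)^2 \re^{-n\theta^2/2} = O(1/n).
\]
Also, since $\re^{-t} \leq 1/t$ for $t>0$,
\[
\frac{4}{N} \sum_{k \geq N/2} \re^{-n\theta_k^2/2} \leq \frac{8N}{\pi^2 n} \sum_{k \geq N/2} \frac{1}{k^2} = O(1/n).
\]
As $|R| \leq 1/n$, it follows from~\eqref{eq:key} that $p(n) = (4/N) H(n/N^2) + O(1/n)$, which is~(i).

(ii) If $n \geq N^2$, then $c \leq \re^{-1/n} \leq n/(n+1)$ by~\eqref{eq:cos}, and so $|R| \leq (1-c)c^n = O(c^n/N^2)$. For $k<N/2$, the addition formula gives $\cos\theta_k \leq c \cos\theta_{k-1}$, whence $\cos\theta_k \leq c^k$. The sum in~\eqref{eq:key} therefore lies between $c^n$ and $c^n/(1-c^{2n})$. Since $c^{2n} \leq \re^{-2}$, this proves~(ii).
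\end{proof}

\subsection{Exit from a general site}

\begin{lemma}
\label{lem:first}
Suppose that~\eqref{eq:meagre} holds. Then, under $\bP_x$, $\tau/M \tod a\tbm$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
By symmetry, assume that $x \leq N/2$. Fix $v>0$ and put $n := \lfloor vM \rfloor$. By the reflection principle~\cite[\S III.7]{feller}, the probability that the walk visits a given site at distance $d$ from its start by time $n$ is
\[
A(d) := \bP_0(S_n \geq d) + \bP_0(S_n > d).
\]
Thus $A(x) \leq \bP_x(\tau \leq vM) \leq A(x) + A(N-x)$. By the central limit theorem, $A(x) \to 2\bPhi(\sqrt{a/v}) = \Pr(a\tbm \leq v)$. Likewise $A(N-x) \to 0$, because $(N-x)/\sqrt{M} \to \infty$.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{The renewal identity}

A walker on the half-line never goes beyond site $x+M+1$. So $N=\infty$ may be replaced by $N = 2x+M+2$ without changing $\lambda$ or affecting~\eqref{eq:meagre}. From now on we may therefore assume that $3 \leq N<\infty$.

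Put $L := M+1$. Let $T, T_1, T_2, \ldots$ be independent, each with the law of $1+\tau$ under $\bP_1$. By symmetry, this is the length of an excursion from either endpoint when energy is ignored. Write $q(t) := \Pr(T>t)$, so that $q(L) = p(M)>0$. The walker completes an excursion of length at most $L$, and dies $L$ steps into a longer one. Started on the boundary, it thus lives for time $L+\sigma$, where
\[
\sigma := T_1 + \cdots + T_\kappa, \qquad \kappa := \min\{k \geq 0 : T_{k+1}>L\}.
\]
Started from $(x,y)$, it either reaches the boundary within $y$ steps or dies at time $y$. Hence
\begin{equation}
\label{eq:decomp}
\lambda \eqd \min(\tau,y) + (L+\sigma)\1{\tau \leq y},
\end{equation}
where $\tau$ has its law under $\bP_x$ and is independent of $\sigma$. Define
\[
r_M(v) := \frac{q(vL)}{q(L)} \geq 1 \quad (0<v \leq 1), \qquad G_M(s) := s \int_0^1 \re^{sv} \bigl( r_M(v)-1 \bigr) \ud v \quad (s \in \R).
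\]

\begin{lemma}
\label{lem:renewal}
If $G_M(s)<1$, then $\Exp\, \re^{s\sigma/L} = 1/(1-G_M(s))$.
\end{lemma}

\begin{proof}
Let $\psi := \Exp[\re^{sT/L};\, T \leq L]$. Summing over the values of $\kappa$ gives $\Exp\, \re^{s\sigma/L} = q(L) \sum_{k \geq 0} \psi^k$. By Fubini's theorem,
\[
\psi - 1 + q(L) = \Exp[\re^{sT/L}-1;\, T \leq L] = s \int_0^1 \re^{sv}\, \Pr(vL<T \leq L) \ud v = q(L) G_M(s).
\]
So $1-\psi = q(L)(1-G_M(s))>0$, and we sum the geometric series.
\end{proof}

We pass to the limit using the usual continuity theorem (cf.~\cite{curtiss}), in the following form.

\begin{lemma}
\label{lem:continuity}
Let $Z_M \geq 0$ and $s_*>0$. If $\Exp\, \re^{sZ_M} \to \phi(s)<\infty$ for all $s<s_*$, then $Z_M \tod Z$, where $\Exp\, \re^{sZ} = \phi(s)$ for $s<s_*$. Also $\Exp Z_M \to \Exp Z = \phi'(0)$.
\end{lemma}

\begin{proof}
Fix $s<s_*$. The hypothesis at a point of $(\max(s,0),s_*)$ makes $Z_M$ and $\re^{sZ_M}$ uniformly integrable for large $M$. Thus $(Z_M)$ is tight, and every subsequential limit has moment generating function $\phi$, which determines its law. The means converge by uniform integrability.
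\end{proof}

\subsection{The meagre-capacity and critical limits}

For $\rho \geq 0$ and $0<v \leq 1$, put
\begin{equation}
\label{eq:ratio}
r(\rho,v) := \frac{h(\rho v)}{h(\rho)\sqrt{v}} =
\begin{cases} H(\rho v)/H(\rho) & \text{if } \rho>0, \\ v^{-1/2} & \text{if } \rho=0. \end{cases}
\end{equation}
This is at least $1$, and is integrable in $v$. The formulas
\[
G(\rho,s) = s\int_0^1 \re^{sv} \bigl( r(\rho,v)-1 \bigr) \ud v, \qquad \mu(\rho) = \int_0^1 \bigl( r(\rho,v)-1 \bigr) \ud v
\]
extend $G$ and $\mu$, and hence $s_\rho$, to $\rho=0$. In all cases $G(\rho,s) \leq 0$ for $s \leq 0$, and $G(\rho,\cdot)$ increases continuously from $0$ to $\infty$ on $[0,\infty)$. So $s_\rho>0$, and $G(\rho,s)<1$ exactly when $s<s_\rho$. At $\rho=0$ we have
\begin{equation}
\label{eq:zero}
1-G(0,s) = \re^s - \cI(s), \qquad s_0 = t_0, \qquad \mu(0) = 1.
\end{equation}

\begin{proposition}
\label{prop:sigma}
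If $M/N^2 \to \rho \in [0,\infty)$, then $\sigma/M \tod \xi_\rho$ and $\Exp\sigma/M \to \Exp\xi_\rho = \mu(\rho)$, where $\Exp\, \re^{s\xi_\rho} = 1/(1-G(\rho,s))$ for $s<s_\rho$.
\end{proposition}

\begin{proof}
We have $q(t) = p(\lfloor t \rfloor - 1)$ for $t \geq 2$, and $q(t) \leq 1$ always. Since $h$ is continuous on $[0,\infty)$ and $M/N^2$ is bounded, Lemma~\ref{lem:tail}(i) shows that $\sqrt{t}\, q(t)$ is bounded uniformly in $M$ and $0<t \leq L$, and that
\[
\sqrt{vL}\; q(vL) \to 4h(\rho v)>0, \quad \text{for each } v \in (0,1].
\]
Dividing by the case $v=1$, we get $r_M(v) \to r(\rho,v)$ and $r_M(v) \leq C v^{-1/2}$ for a constant $C$. By dominated convergence, $G_M(s) \to G(\rho,s)$ for every $s$. Now apply Lemmas~\ref{lem:renewal} and~\ref{lem:continuity} to $\sigma/L$, noting that $L \sim M$ and that $\partial_s G(\rho,0) = \mu(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meagre}]
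By Lemma~\ref{lem:first}, Proposition~\ref{prop:sigma} with $\rho=0$, \eqref{eq:zero}, and independence,
\[
\bigl( \tau/M,\ y/M,\ (L+\sigma)/M \bigr) \tod \bigl( a\tbm,\ u,\ 1+\xi \bigr).
\]
Since $\Pr(a\tbm = u)=0$, the limit law follows from~\eqref{eq:decomp} by continuous mapping. For the mean, we use~\eqref{eq:decomp} with the bound $\min(\tau,y) \leq M$, independence, and $\Exp[L+\sigma]/M \to 2$. This gives
\begin{align*}
\frac{\Exp\lambda}{M} &\to \Exp \min(u,a\tbm) + 2\Pr(a\tbm \leq u) \\
&= u - \int_0^u 2\bPhi\bigl(\sqrt{a/v}\bigr) \ud v + 4\bPhi\bigl(\sqrt{a/u}\bigr).
\end{align*}
If $a=\infty$ this is $u$. Otherwise the integrand is the derivative in $v$ of
\[
2(v+a)\bPhi\bigl(\sqrt{a/v}\bigr) - \sqrt{2av/\pi}\; \re^{-a/(2v)},
\]
which vanishes as $v \downarrow 0$. Hence the limit is $g(a,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The state $(1,M)$ is reached one step after a start at $0$, so $\lambda \eqd M+\sigma$ and Proposition~\ref{prop:sigma} gives both limits in $M$. By~\eqref{eq:ratio} and dominated convergence, $\mu(\rho) \to \mu(0)=1$ as $\rho \downarrow 0$. The asymptotics as $\rho \to \infty$ follow from $H(\rho) \sim \re^{-\pi^2\rho/2}$ and $\int_0^\infty H(w) \ud w = 2\pi^{-2} \sum_{k \text{ odd}} k^{-2} = 1/4$.
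\end{proof}

\subsection{The confined-space limit}

\begin{proof}[Proof of Theorem~\ref{thm:confined}]
Put $\beta := N^2/(4c^M)$. By~\eqref{eq:cos}, $c^M \leq \re^{-\pi^2 M/(2N^2)}$. As $M/N^2 \to \infty$, it follows that $c^M \to 0$ and $L/\beta \to 0$. Since $q(L)=p(M)$, Lemma~\ref{lem:tail}(ii) gives $N/q(L) \sim \beta$.

By~\eqref{eq:mean}, $\Exp T = N$. By~\eqref{eq:mean} and the Markov property at time $M$,
\[
\Exp (T-L)^+ = \bE_1 (\tau-M)^+ \leq q(L) N^2/4 .
\]
Therefore
\[
L \int_0^1 \bigl( r_M(v)-1 \bigr) \ud v = \frac{\Exp \min(T,L)}{q(L)} - L = \frac{N}{q(L)} + O(N^2) - L \sim \beta .
\]
For fixed $s$, we have $\re^{svL/\beta} \to 1$ uniformly in $v \in [0,1]$. As $r_M \geq 1$, we deduce that
\[
G_M(sL/\beta) = s \cdot \frac{L}{\beta} \int_0^1 \re^{svL/\beta} \bigl( r_M(v)-1 \bigr) \ud v \to s .
\]
By Lemma~\ref{lem:renewal}, $\Exp\, \re^{s\sigma/\beta} \to 1/(1-s)$ for $s<1$. So $\sigma/\beta \tod \cE$ and $\Exp\sigma \sim \beta$, by Lemma~\ref{lem:continuity}.

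Finally, $\bP_x(\tau>y) \leq N^2/(4y) \to 0$ by~\eqref{eq:mean} and Markov's inequality, and $y \leq L = o(\beta)$. Hence~\eqref{eq:decomp} gives $\lambda/\beta \tod \cE$ and $\Exp\lambda \sim \beta$.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:renewal} holds for any positive excursion length $T$ with $\Pr(T>L)>0$. The arguments above therefore give two criteria for any model with independent, identically distributed excursions.
\begin{itemize}
\item If $r_M \to r$ in $L^1(0,1)$, then $\sigma/L$ converges in distribution, to the law whose moment generating function near $0$ is $\bigl( 1 - s\int_0^1 \re^{sv}(r(v)-1) \ud v \bigr)^{-1}$.
\item If $\int_0^1 r_M(v) \ud v \to \infty$, then $\sigma/\Exp\sigma \tod \cE$.
\end{itemize}
In the general domains discussed in~\cite{wg,rw}, the law of an excursion depends on where it starts. The conjectures made there need further ideas, and we do not address them.

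\end{document}
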